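\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsfonts,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{invariant}{Invariant}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\title{Finding perfect matchings in bridgeless cubic multigraphs\\ in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Petersen's theorem, a cubic multigraph without bridges has a perfect matching. The fastest known
algorithm for finding one, due to Gawrychowski and Wasylkiewicz [ESA 2024], implements Frink's inductive
proof with link-cut trees and takes $\Oh(n\log n)$ time. We give a deterministic $\Oh(n)$ time algorithm,
which is optimal. It uses no dynamic tree or connectivity structure. Instead of removing two vertices at a
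time, it removes a constant fraction of them in linear time, by replacing small subgraphs and cancelling
many even cycles at once. As a consequence, a perfect matching with exactly one edge in every 3-edge-cut
can also be found in linear time. The constant hidden in the running time is enormous.
\end{abstract}

\section{Introduction}

The classical bound for computing a maximum matching in a graph with $n$ vertices and $m$ edges is
$\Oh(m\sqrt n)$, due to Micali and Vazirani~\cite{MV}. A recent preprint~\cite{OpenAI} gives a randomized
algorithm working in $(n+m)^{1+o(1)}$ time. No linear-time algorithm is known, even for cubic graphs, to
which the general problem reduces~\cite{Biedl}.

More can be done when a perfect matching is guaranteed to exist. Petersen~\cite{Petersen} proved that this
is so in every bridgeless cubic multigraph, and the proof by Frink~\cite{Frink} leads to an $\Oh(n^2)$ time
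algorithm. Three papers have made this algorithm faster by equipping it with dynamic data structures.
Biedl, Bose, Demaine, and Lubiw~\cite{BBDL} obtained $\Oh(n\log^4 n)$ time, Diks and Sta\'nczyk~\cite{DS}
obtained $\Oh(n\log^2 n)$, and Gawrychowski and Wasylkiewicz~\cite{GW} obtained $\Oh(n\log n)$ and asked for
a further improvement. To our knowledge theirs is still the best bound, with or without randomization.
Linear time has been achieved for planar inputs~\cite{BBDL} and for bipartite inputs~\cite{Schrijver}.

\subparagraph*{Our contribution.} We determine the complexity of the problem.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that finds a perfect matching in a bridgeless cubic multigraph with $n$
vertices in $\Oh(n)$ time.
\end{theorem}

We do not use Frink's reduction. Our main operation is the cancellation of an even cycle, which comes from
Schrijver's algorithm for regular bipartite graphs~\cite{Schrijver}. In a non-bipartite graph this operation
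may create a bridge. We show that, after some local simplifications, one can always find in linear time
even cycles of total length $\Omega(n)$ whose simultaneous cancellation creates none. The simplifications
use the finite-state argument behind protrusion replacement~\cite{Meta} and the matching-mimicking networks
of Eppstein and Vazirani~\cite{EV}. The result is purely asymptotic: our constants are astronomically large,
and one of them is only shown to be finite.

\subparagraph*{Applications.} Theorem~\ref{thm:main} removes the logarithmic factor from the applications
described in~\cite{GW}. These are perfect matchings in cubic multigraphs with at most two bridges and, in
bridgeless cubic graphs, decompositions into paths of length three and $3/2$-approximate graphic TSP tours.

A perfect matching is \emph{well-spread} if it has exactly one edge in every 3-edge-cut. Boyd, Iwata, and
Takazawa~\cite{BIT} showed how to find one in $\Oh(n^3)$ time. Ghanbari and \v{S}\'amal~\cite{GS25,GS26}
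gave an $\Oh(n\log^4 n)$ time algorithm, which decomposes the graph along small cuts and finds a perfect
matching in every piece. Combining their approach with Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:spread}
A well-spread perfect matching of a bridgeless cubic multigraph can be found in deterministic $\Oh(n)$ time.
\end{corollary}

\section{Preliminaries}

Graphs may have parallel edges. Loops created by a contraction are discarded. A graph is \emph{cubic} if all
degrees are three, and \emph{subcubic} if all degrees are at most three. For a set $S$ of vertices, $G[S]$ is
the subgraph induced by $S$, and $d(S)$ is the number of edges \emph{leaving} $S$, that is, having exactly one
end in $S$. We call $S$ connected if $G[S]$ is connected. We write $G/R$ for the graph obtained by contracting
all vertices of a subgraph $R$ into one.

A graph is \emph{2-edge-connected} if it is connected and has no bridge; a single vertex qualifies. Since
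components can be handled separately, we assume that the input is 2-edge-connected. A \emph{block} is a
connected component of the graph obtained by deleting all bridges. Blocks are 2-edge-connected and can be
computed in linear time~\cite{Tarjan}. Contracting them gives the \emph{block forest}, whose edges are the
bridges. Given a spanning tree, a non-tree edge \emph{covers} the tree edges on its fundamental cycle.
We use five elementary facts.

\begin{description}
\item[(F1)] If $R$ is a 2-edge-connected subgraph of $H$, then $H$ is 2-edge-connected if and only if $H/R$ is.
\item[(F2)] If $R$ is a 2-edge-connected subgraph of $H$ and $H$ is not 2-edge-connected, then some block of $H$
is disjoint from $R$ and is left by at most one edge. Indeed, the block forest has at least two nodes of degree
at most one.
\item[(F3)] If two distinct cycles of a subcubic graph share a vertex, then their union contains an even cycle.
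Indeed, they share an edge, so their union contains three internally disjoint paths with the same ends, and two
of these have lengths of equal parity.
\item[(F4)] In a subcubic graph, fewer than $3\cdot 2^j$ vertices are within distance $j$ of a given vertex.
\item[(F5)] A tree with maximum degree at most $b$, positive integer node weights at most $a$, and total weight
at least $k$ can be partitioned into subtrees of weight between $k$ and $a+(b+1)(k-1)$. To see this, root the tree,
repeatedly cut off a minimal rooted subtree of weight at least $k$, and join the remainder to the last subtree
cut off.
\end{description}

By (F4), a constant-size neighborhood in a subcubic graph can be searched exhaustively in constant time. Hence a
maximal family of connected constant-size subgraphs of a given kind, with pairwise distances exceeding a given
constant, can be found greedily in linear time. We also need the following known result.

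\begin{lemma}[\cite{Schonberger,BBDL}]\label{lem:edge}
Every edge $e$ of a bridgeless cubic multigraph belongs to some perfect matching and is avoided by some perfect
matching. Given any perfect matching, one of each kind can be found in $\Oh(n)$ time.
\end{lemma}

\section{Small 2-edge-connected subgraphs}

To control bridges, we will set aside a 2-edge-connected subgraph and leave it untouched. The following lemma
provides one that is small. As in~\cite{GW}, the certificate of 2-edge-connectivity is a tree together with a
covering edge for each of its edges, but here it is computed once and never updated.

\begin{lemma}\label{lem:protect}
Let $J$ be a 2-edge-connected graph and $Z$ a nonempty set of its vertices, called terminals. Suppose that every
vertex is within distance $\rho\geq 1$ of $Z$. In time linear in the size of $J$ we can find a 2-edge-connected
subgraph $R$ containing $Z$ such that
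\begin{enumerate}
\item[a)] $R$ has at most $8\rho^2|Z|$ vertices outside $Z$, and
\item[b)] $R$ meets at most $3|Z|$ components of $J-Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Compute a breadth-first search forest rooted at $Z$, and let $P(v)$ be the path from $v$ to its root. The
\emph{extension} of an edge $\{u,v\}$ consists of this edge, $P(u)$ and $P(v)$. It has at most $2\rho$
non-terminal vertices and meets at most one component of $J-Z$. Add $|Z|-1$ edges to the forest to obtain a
spanning tree $T$, and let $T_0$ be the union of $Z$ and the extensions of these edges. Then $T_0$ is a subtree
of $T$ with all leaves in $Z$ and at most $3\rho|Z|$ edges. It meets fewer than $|Z|$ components of $J-Z$, which
we call \emph{used}.

Cut $T_0$ at the terminals and at its vertices of degree at least three. This gives fewer than $2|Z|$ paths,
called \emph{segments}. Call a non-tree edge \emph{outer} if it has no end in a used component. The edges of $T_0$
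covered by an outer edge form a (possibly empty) path between terminals, so an outer edge covers either all edges
of a segment or none. For each segment, choose one outer edge covering it, if there is one. Otherwise choose a
covering edge for each edge of the segment. These exist because $J$ has no bridge, and they are not outer.

Let $R$ be the union of $T_0$ and the extensions of the chosen edges. Since $T_0$ contains $P(v)$ for each of its
vertices $v$, and every chosen edge covers an edge of $T_0$, the graph $R$ is the union of $T_0$ and the
fundamental cycles of the chosen edges. Thus $R$ is connected and each of its edges lies on a cycle. At most
$3\rho|Z|$ edges were chosen, so $R$ has at most $2\rho|Z|+6\rho^2|Z|$ non-terminal vertices, which gives~a).
Only outer edges lead to unused components, and fewer than $2|Z|$ of them were chosen, which gives~b).

Given any set of non-tree edges, we can find for all tree edges a covering edge from this set, where one exists,
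in linear time~\cite{Tarjan}: number $T$ in preorder, and compute for every rooted subtree the incident edges of
the set that reach the smallest and the largest number. The extensions are collected by walking towards the roots
until an already collected vertex is reached.
\end{proof}

\section{Outline of previous algorithms}

\subsection{Algorithms based on Frink's proof}

Frink's reduction deletes two adjacent vertices and joins the two other neighbors of the first to the two other
neighbors of the second. Of the two ways to do so, at least one creates no bridge. The algorithms
of~\cite{BBDL,DS,GW} perform $\Theta(n)$ such reductions and consult a dynamic data structure to decide each of
them. To revert a reduction in constant time, they maintain an edge that must stay unmatched and always reduce
next to it. Consequently, each step depends on the previous one.

\subsection{Cancelling even cycles}

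Schrijver~\cite{Schrijver} gives every edge of a regular bipartite graph weight one, and repeatedly adds and
subtracts one alternately along a cycle. For cubic graphs we phrase this as a reduction. Let $\CC$ be a family
of vertex-disjoint even cycles of $G$, and let $D$ consist of every second edge of each of them. We call $\CC$
(with this choice of $D$) \emph{safe} if it does not cover all vertices and $G-D$ is 2-edge-connected. To
\emph{cancel} $\CC$ is to delete $D$ and suppress all vertices of degree two.

\begin{lemma}\label{lem:cancel}
Cancelling a safe family $\CC$ in a cubic graph $G$ gives a 2-edge-connected cubic graph $G'$ with $n-|V(\CC)|$
vertices. A perfect matching of $G'$ can be turned into one of $G$ in $\Oh(n)$ time.
\end{lemma}
\begin{proof}
The vertices of degree two in $G-D$ are exactly those of $\CC$, which gives the first claim. They are perfectly
matched by the edges of $\CC$ outside $D$. Hence every edge of $G'$ corresponds to a path of $G-D$ with an even
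number of interior vertices. If the edge is matched, take the first, third, \ldots, last edge of this path.
Otherwise take its second, fourth, \ldots\ edge.
\end{proof}

No edge has to be kept unmatched here, so we are free to work in many places at once.

\section{Outline of our algorithm}

We fix the constants
\[
L=2^{123},\qquad \ell=2^{L+2},\qquad \beta=2^{-300},\qquad t=20\ell+1 .
\]
A further constant $f\geq 2$, depending only on $t$, is defined in Subsection~\ref{sub:local}. Finally, let
\[
\gamma=\frac{\beta}{3\ell^2\,2^{3f^2+1}},\qquad g=\lceil 20/\gamma\rceil .
\]
Note that $g\geq\max(3f^2,\ell f)$. A cycle is \emph{short} if its length is at most $\ell$. A 2-edge-connected
cubic graph is \emph{irreducible} if it has more than $2g$ vertices and
\begin{description}
\item[(I1)] $d(S)\geq 4$ for every connected set $S$ with $2\leq|S|\leq g$, and
\item[(I2)] $d(S)>t$ for every connected set $S$ with $f\leq |S|\leq g$.
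\end{description}
By (I1), an irreducible graph has no parallel edges and no triangles. Summing over components shows that (I1)
holds for disconnected sets as well.

Each iteration first removes the violations of (I1) and (I2) by local reductions. Then it looks for a safe family
covering a $\gamma$ fraction of the vertices. If there are many disjoint short even cycles, we find the family near
them. If there are few, then small sets of vertices typically have many leaving edges, and we use this to find long
cycles.

\begin{algorithm}[ht]
\caption{Perfect matching in a 2-edge-connected cubic graph $G$}\label{alg}
\begin{algorithmic}
\While{$|V(G)|>2g$}
  \State Apply local reductions until $G$ is irreducible or $|V(G)|\leq 2g$ \Comment{Lemma~\ref{lem:local}}
  \If{$|V(G)|>2g$}
    \State $B\gets$ the vertex set of a maximal family of vertex-disjoint short even cycles
    \If{$|B|\geq\beta|V(G)|$}
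      \State Find a safe family $\CC$ using Lemma~\ref{lem:many}
    \Else
      \State Find a safe family $\CC$ using Lemma~\ref{lem:few}
    \EndIf
    \State Cancel $\CC$ \Comment{Lemma~\ref{lem:cancel}}
  \EndIf
\EndWhile
\State Find a perfect matching of $G$ by exhaustive search
\State Revert all cancellations and local reductions, last to first
\end{algorithmic}
\end{algorithm}

\begin{invariant}\label{inv}
The current graph $G$ is cubic and 2-edge-connected.
\end{invariant}

\section{Details}

Throughout this section $G=(V,E)$ is the current graph and $n=|V|$.

\subsection{Local reductions}\label{sub:local}

A \emph{gadget} is a graph with $k$ numbered dangling edges, called \emph{ports}, in which every vertex has degree
three and every nonempty set of vertices is left by at least two edges. Ports are counted in both conditions. By
Invariant~\ref{inv}, every nonempty set $S\neq V$ forms a gadget whose ports are the edges leaving $S$.

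A set $I$ of ports is \emph{feasible} if $I$, together with some edges that are not ports, covers every vertex of
the gadget exactly once. Attach a new vertex to the free end of each port. Let $\kappa(I)$ be the minimum of $2$ and
the size of a smallest edge cut separating the new vertices at $I$ from the other new vertices. Two gadgets with $k$
ports are \emph{equivalent} if they have the same feasible sets and the same function $\kappa$. Gadgets with at most
$t$ ports fall into finitely many equivalence classes. Let $f\geq 2$ be such that each of these classes contains a
gadget with fewer than $f$ vertices.

\begin{lemma}\label{lem:local}
In $\Oh(n)$ time we can transform $G$ into a 2-edge-connected cubic graph with at most $n$ vertices that is
irreducible or has at most $2g$ vertices. A perfect matching of the new graph can be turned into one of $G$ in
$\Oh(n)$ time.
\end{lemma}
\begin{proof}
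As long as there are more than $2g$ vertices, we apply the following two reductions.

Suppose that $S$ violates (I1), so $d(S)\in\{2,3\}$. Contract $S$, and suppress the new vertex if it has degree two.
This maintains Invariant~\ref{inv}. Doing the same to $V\setminus S$ also gives a bridgeless cubic graph. By
Lemma~\ref{lem:edge} applied to that graph, every single port of $S$ is feasible if $d(S)=3$, and both the empty set
and the set of both ports are feasible if $d(S)=2$. Hence every perfect matching of the reduced graph extends to $G$.

Suppose that $S$ violates (I2). Replace it by an equivalent gadget with fewer vertices. Since the feasible sets are
the same, a perfect matching of the new graph gives one of $G$. To check Invariant~\ref{inv}, consider a cut of the new
graph with nonempty sides. If one side lies within the new gadget, then the cut has at least two edges by the
definition of a gadget. Otherwise the cut splits $V\setminus S$ into two nonempty parts. Let $a$ be the number of edges
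between these parts, and let $I$ be the set of ports ending in the first part. The cut has at least $a+\kappa(I)$
edges. Extending the two parts optimally to a cut of $G$ shows that $a+\kappa(I)\geq 2$.

Each reduction decreases the number of vertices, and is performed and reverted in constant time by exhaustive search.
To find the reductions, we keep a queue that initially holds all vertices. We remove a vertex from the queue and, if it
still exists, test all connected sets of size at most $g$ containing it. After reducing a set $S$, we insert the new
vertices and the former neighbors of $S$. In this way every violating set always contains a vertex of the queue. There
are $\Oh(n)$ insertions in total.
\end{proof}

\subsection{Finding one safe cycle}

The next lemma concerns a part of the graph whose surroundings have been contracted into a vertex $r$. We enlarge the
contracted part as far as possible, in the spirit of the classical arguments for non-separating cycles~\cite{TT}.

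\begin{lemma}\label{lem:one}
Let $J$ be a loopless graph with a vertex $r$, and let $K=J-r$. Suppose that every vertex of $K$ has degree three in
$J$, and that $d(S)\geq 4$ in $J$ for every $S\subseteq V(K)$ with $|S|\geq 2$. If $K$ contains an even cycle, then it
contains an even cycle $C$ such that $J-D$ is 2-edge-connected, where $D$ consists of every second edge of $C$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices. Call a cycle \emph{rooted} if it passes through $r$; it may have length two.
If some rooted cycle is disjoint from some even cycle of $K$, we contract the rooted cycle into $r$. The hypotheses
still hold, and we are done by induction and (F1). So assume that
\begin{equation}\label{eq:meet}
\text{every rooted cycle meets every even cycle of $K$.}
\end{equation}
Every component of $K$ has at least three edges to $r$, so together with $r$ it contains a rooted cycle. Hence
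\eqref{eq:meet} implies that $K$ is connected. Take any even cycle $C$ of $K$, with either choice of $D$, and suppose
that $J-D$ is not 2-edge-connected. Call a block of $J-D$ \emph{pendant} if it avoids $r$ and is left by at most one edge
of $J-D$. By (F2) there is a pendant block.

We claim that every rooted cycle meets every pendant block $S$. The vertices of $K$ have degree at least two in $J-D$,
so $|S|\geq 2$ and $d(S)\geq 4$. Thus at least three edges of $C$ leave $S$, and by parity at least four do. Therefore
$C-S$ consists of at least two paths, which we call \emph{arcs}. An arc $A$ is attached by edges of $C$ to two vertices
of $S$. These are distinct, because every vertex of $S$ has at least two edges within $S$. They are joined by two
edge-disjoint paths within $S$, so $J[S\cup A]$ contains an even cycle by (F3). By \eqref{eq:meet},
\begin{equation}\label{eq:arc}
\text{every rooted cycle meets $S\cup A$, for every arc $A$.}
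\end{equation}
By Menger's theorem there are four edge-disjoint paths from $r$ to $C$, each meeting $C$ only in its last vertex. As the
vertices of $K$ have degree three, these paths share only $r$. They use no edge of $C$, so at most one of them enters $S$.
Let $P_1,P_2,P_3$ be three that avoid $S$, and let $A_i$ be the arc on which $P_i$ ends. If $A_i=A_j$ for some $i\neq j$,
then $P_i\cup P_j\cup A_i$ contains a rooted cycle that avoids $S$ and all other arcs, contrary to \eqref{eq:arc}. Hence
the sets $U_i=(P_i-r)\cup A_i$ are disjoint connected subsets of $K-S$, each adjacent to $r$.

Suppose that $K-S$ has a path joining two of these sets, and take a shortest such path over all three pairs. Say it joins
$U_1$ and $U_2$. Then it avoids $U_3$, and we obtain a rooted cycle avoiding $S\cup A_3$, contrary to \eqref{eq:arc}. So
$A_1,A_2,A_3$ lie in three different components of $K-S$. A rooted cycle avoiding $S$ would meet only one component of
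$K-S$, again contrary to \eqref{eq:arc}. This proves the claim.

A rooted cycle of $J-D$ would lie in the block containing $r$, so by the claim there is none. Hence every component of
$K-D$ has at most one edge to $r$. Since $d(V(K))\geq 4$, there are three components $W_1,W_2,W_3$ of $K-D$ with exactly
one edge to $r$ each. Take a shortest path of $K$ joining two of them, say $W_1$ and $W_2$. It avoids $W_3$, so some
rooted cycle avoids $W_3$. But $W_3$ is left by exactly one edge of $J-D$, so it contains a pendant block. This
contradicts the claim.
\end{proof}

\subsection{Many short even cycles}

\begin{lemma}\label{lem:many}
Let $G$ be irreducible. Given vertex-disjoint short even cycles covering at least $\beta n$ vertices, we can find in
$\Oh(n)$ time a safe family covering at least $\gamma n$ vertices.
\end{lemma}
\begin{proof}
Greedily select a maximal subfamily of the given cycles with pairwise distances greater than $3f^2+1$. Call its members
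\emph{sites}, and let $N$ be their number. There are at least $\beta n/\ell$ given cycles, and by (F4) each site rules out
at most $3\ell\,2^{3f^2+1}$ of them, so $N\geq\gamma n$. Each site is left by at most $\ell$ edges, and a connected set of
at most $3f^2$ vertices is adjacent to at most one site.

Let $H$ be obtained from $G$ by deleting the vertices of all sites. Call a block of $H$ \emph{big} if it has at least $f$
vertices, and let $h$ be the number of big blocks. Below, $d$ always counts edges of $G$. The graph $H$ has fewer bridges
than blocks, so
\[
\sum_{W}\,(d(W)-2)\leq \ell N,
\]
where the sum is over all blocks $W$ of $H$. Every term is nonnegative by Invariant~\ref{inv}. Hence at most $N/20$ blocks
have $d(W)>t$. By (I2), every other big block has more than $g$ vertices. Thus $h\leq N/20+n/g\leq N/10$.

Delete the big blocks from $H$, and call a component of what remains \emph{large} if it has at least $f$ vertices. Such a
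component is a tree of blocks, each having at most $f-1$ vertices and at most $3f$ incident bridges. By (F5) it can be
partitioned into \emph{parts}, which are connected unions of blocks with between $f$ and $3f^2$ vertices. By (I2) a part
is left by more than $t$ edges, and at most $\ell$ of them go to sites. So it is left by at least three bridges of $H$,
and these lead to other parts or to big blocks. The parts and the big blocks, with the bridges between them, therefore
form a forest in which every part has degree at least three. A forest has at least as many leaves as nodes of degree at
least three, so there are at most $h$ parts. Consequently, at most $h$ sites are adjacent to a large component.

Call the other sites \emph{good}. For a good site $A$, let $K(A)$ be the component containing $A$ of the graph obtained
from $G$ by deleting the big blocks. It consists of $A$ and at most $\ell$ components that are not large, none of which is
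adjacent to another site. Hence $K(A)$ has at most $\ell f\leq g$ vertices, and different good sites give different
components. This also shows that $h\geq1$, since otherwise every site would be good and $K(A)$ would be all of $G$.

Contract each big block of $G$ into a terminal, apply Lemma~\ref{lem:protect}, and expand the terminals again. By (F1) we
obtain a 2-edge-connected subgraph $R$ of $G$ containing all big blocks. By Lemma~\ref{lem:protect}\,b), it meets at most
$3h$ of the graphs $K(A)$. So at least $N-4h\geq N/2$ of them are disjoint from $R$, and each of these is a component of
$G/R-r$, where $r$ is the contracted vertex. By (I1), Lemma~\ref{lem:one} applies to each such component together with $r$.
We find the cycle and the edges it promises by exhaustive search.

Let $\CC$ be the family of these cycles and $D$ the set of edges to be deleted. Every component of $G/R-r$, taken together
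with $r$, is 2-edge-connected, and remains so after deleting $D$. Hence $(G-D)/R$ is 2-edge-connected, and by (F1) so is
$G-D$. Thus $\CC$ is safe, and it covers at least $4\cdot N/2\geq\gamma n$ vertices. The parts are needed only in the
analysis, and all other steps take linear time.
\end{proof}

\subsection{Few short even cycles}

In this subsection $G$ is irreducible, $|B|<\beta n$, and $G-B$ has no short even cycle. In particular, every cycle of
$G-B$ has length at least five. Distances are measured in $G$.

\begin{lemma}\label{lem:expand}
If $S$ is nonempty and $G[S]$ has no even cycle, then $d(S)\geq \frac35|S|+2$. In particular, this holds if $S$ is disjoint
from $B$ and $1\leq|S|\leq\ell$.
\end{lemma}
\begin{proof}
The cycles of $G[S]$ have length at least five, and they are vertex-disjoint by (F3). Hence $G[S]$ has at most
$|S|-1+|S|/5$ edges, and $d(S)=3|S|-2|E(G[S])|\geq\frac35|S|+2$.
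\end{proof}

We first construct a set $X$ that contains many even cycles but is thinly spread in $G$. Let $X_3$ denote the set of
vertices of $X$ with all three neighbors in $X$.

\begin{lemma}\label{lem:X}
In $\Oh(n)$ time we can find a set $X\subseteq V\setminus B$ and a bipartite subgraph $H$ of $G[X]$ such that:
\begin{enumerate}
\item[a)] $|E(H)|-|V(H)|\geq 2^{-123}n$.
\item[b)] Every component of $G[X_3]$ has at most three vertices, and every edge of $G[X_3]$ lies on a cycle of $G[X]$ of
length at most $L+1$.
\item[c)] A connected set $W$ disjoint from $X\cup B$ has at most two edges to $X$ if $|W|\leq13$, and at most $|W|/2$ edges
to $X$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a maximal family of induced paths of $G-B$ with $L$ vertices each and pairwise distances greater than $30$. Call them
\emph{strands}. Let $V_0$ consist of $B$ and the vertices of the strands. By (F4), every connected set of at least
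$3\cdot2^L$ vertices contains an induced path with $L$ vertices, so $V_0$ is nonempty. Compute a breadth-first search forest
rooted at $V_0$. Let $V_j$ and $V_{>j}$ be the sets of vertices of depth $j$ and of depth greater than $j$.

Let $j\geq30$. By maximality, $V_{>j}$ contains no induced path with $L$ vertices, so its components have fewer than
$3\cdot2^L\leq\ell$ vertices. Lemma~\ref{lem:expand} gives $d(V_{>j})\geq\frac35|V_{>j}|$. On the other hand,
$d(V_{>j})\leq2|V_j|$. Hence $|V_{>j-1}|\geq1.3\,|V_{>j}|$, and so $|V_{>50}|\leq1.3^{-21}n<n/100$.

The \emph{cell} of a strand is the set of vertices of depth at most $50$ whose root lies on this strand. At most
$n/100+3\cdot2^{50}|B|\leq n/50$ vertices belong to no cell. A cell avoids $B$ and has at most $3\cdot2^{50}L\leq\ell$
vertices. By Lemma~\ref{lem:expand}, the number of edges between different cells is at least
\[
\frac12\Big(\frac35\cdot\frac{49}{50}-\frac3{50}\Big)n\geq\frac n4 .
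\]
Greedily select a maximal set of these edges with pairwise distances greater than $114$. Each selected edge rules out fewer
than $18\cdot2^{114}<2^{119}$ edges, so at least $2^{-121}n$ are selected. For a selected edge $\{u,v\}$, consider the
vertices on the forest paths from $u$ and $v$ to their roots. In the subgraph induced by these vertices, take a shortest path
between the two roots. We call this path a \emph{connector} and the two roots its \emph{feet}. A connector is an induced path
with at most $102$ vertices. It avoids $B$, its feet lie on different strands, and its interior avoids all strands. A vertex
of depth $j$ on a connector is within distance $j$ of one of its feet. Different connectors are at distance greater than $14$.
Let $X$ be the set of vertices of all strands and connectors.

a) Process the strands one by one. Each has two proper 2-colorings, and a connector joining it to an earlier strand can be
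properly colored for exactly one of them. Choose the coloring that suits at least half of these connectors. Let $H$ consist of
all strands and the properly colored connectors. Then $|E(H)|-|V(H)|\geq2^{-122}n-n/L=2^{-123}n$.

b) A connector has only two vertices of depth one, namely the neighbors of its feet. Let $u$ be the neighbor of a foot $p$.
Besides $p$, it has at most one neighbor $p'$ on a strand, and this must be the strand of $p$. Such edges $\{u,p'\}$ are the
only edges of $G[X]$ that belong to no strand or connector. So an end of a connector contributes to $X_3$ at most the vertex
$p$ if $p'$ does not exist, and at most $p,u,p'$ if it does. There are no other vertices in $X_3$, and vertices contributed by
different ends are not adjacent. Since $G$ has no triangles, every edge of $G[X_3]$ is of the form $\{u,p\}$ or $\{u,p'\}$ for
an end at which $p'$ exists. It lies on the cycle formed by $u$ and the part of the strand between $p$ and $p'$.

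c) We claim that vertices $x,y\in X$ at distance at most $14$ are joined by a path of $G[X]$ with at most $L+102$ vertices. If
both lie on strands, or both lie on connectors, then they lie on the same one. Otherwise, say that $x$ lies on a connector and
$y$ on a strand. Then $x$ has depth at most $14$, so one foot of its connector is within distance $28$ of $y$, and hence lies on
the strand of $y$. This proves the claim.

Let $|W|\leq13$, and suppose that $W$ has three edges to $X$. Their ends in $X$ are pairwise within distance $14$, so they lie
in a connected set $Q\subseteq X$ with $|Q|\leq2L+204$. Then $G[W\cup Q]$ has two distinct cycles through the first of the three
edges. By (F3) it has an even cycle, which is short and avoids $B$, a contradiction. If $|W|>13$, apply (F5) to a spanning tree
of $G[W]$ to partition $W$ into connected sets with between $4$ and $13$ vertices. There are at most $|W|/4$ of them, and each
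has at most two edges to $X$.
\end{proof}

Call a block of $G-X$ \emph{heavy} if it meets $B$ or has more than $\ell$ vertices. It turns out that only the heavy blocks need
to be protected.

\begin{lemma}\label{lem:safe}
Let $R$ be a 2-edge-connected subgraph of $G$ containing all heavy blocks. Then every family of vertex-disjoint even cycles of
$G[X\setminus V(R)]$ is safe, for every choice of $D$.
\end{lemma}
\begin{proof}
Let $Y=V\setminus X$. Neither an edge of $R$ nor an edge with an end in $Y$ belongs to $D$. Suppose that $G-D$ is not
2-edge-connected. By (F2), it has a block $S$ that is disjoint from $R$ and is left by at most one edge of $G-D$. All degrees in
$G-D$ are at least two, so $|S|\geq2$ and every vertex of $S$ lies on a cycle within $S$.

The set $S\cap Y$ is a union of blocks of $G[Y]$, none of them heavy. Hence $S$ avoids $B$. Moreover, $G[S\cap Y]$ has no even
cycle, because each of its cycles lies in one block and is therefore short. Let $W$ be a component of $G[S\cap Y]$. Every edge
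leaving $W$ either goes to $X$ or is the only edge of $G-D$ leaving $S$. By Lemmas~\ref{lem:expand} and~\ref{lem:X}\,c),
\[
\tfrac35|W|+2\leq d(W)\leq\max\big(2,\tfrac12|W|\big)+1 .
\]
Thus $W$ is a single vertex. It has at most two edges to $X$, so it is incident to the only edge of $G-D$ leaving $S$, and its
other two neighbors are in $S\cap X$. It follows that $|S\cap Y|\leq1$.

Suppose that $S\cap Y$ is empty. Every vertex of $S\setminus X_3$ has an edge to $Y$, which leaves $S$, so there is at most one
such vertex. A cycle within $S$ has length at least five, so it has four consecutive vertices in $X_3$. This contradicts
Lemma~\ref{lem:X}\,b).

Suppose that $S\cap Y=\{y\}$, and let $x,x'$ be the neighbors of $y$ in $S$. The edge of $G-D$ leaving $S$ is incident to $y$, so
all vertices of $S$ other than $x,y,x'$ are in $X_3$. Take a cycle through $y$ within $S$. It has length at least five, and
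deleting $x,y,x'$ from it leaves a path of $G[X_3]$. By Lemma~\ref{lem:X}\,b), the cycle has length at most six and shares an edge
with a cycle of $G[X]$ of length at most $L+1$. The two cycles are distinct, as $y\notin X$. By (F3), $G-B$ has a short even cycle,
a contradiction.
\end{proof}

\begin{lemma}\label{lem:few}
If $G$ is irreducible, $|B|<\beta n$, and $G-B$ has no short even cycle, then we can find in $\Oh(n)$ time a safe family covering
at least $\gamma n$ vertices.
\end{lemma}
\begin{proof}
Compute $X$ and $H$ as in Lemma~\ref{lem:X}. There are at most $|B|+n/\ell\leq2^{-299}n$ heavy blocks. Let $U$ be a maximal set of
vertices at distance greater than $1000$ from $B$ and greater than $2000$ from each other. The balls of radius $1000$ centered in
$U$ are disjoint, avoid $B$, and have at most $\ell$ vertices each. If $S$ is a ball of smaller radius with such a center, then by
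Lemma~\ref{lem:expand} at least $d(S)/3\geq|S|/5$ vertices outside $S$ are adjacent to $S$. So each ball of radius $1000$ has at
least $1.2^{1000}>2^{250}$ vertices, and $|U|\leq2^{-250}n$.

Contract each heavy block in $G$, and let $Z$ consist of the contracted blocks and the images of the vertices of $U$. Then
$|Z|\leq2^{-249}n$. Every vertex of $G$ is within distance $2000$ of $U\cup B$, so Lemma~\ref{lem:protect} applies with
$\rho=2000$. After expanding the heavy blocks, we obtain a 2-edge-connected subgraph $R$ of $G$ that contains all of them, and
\[
|V(R)\cap X|\leq(8\cdot2000^2+1)\,|Z|\leq2^{-224}n .
\]

Let $H'=H-V(R)$. Deleting a vertex decreases the number of edges minus the number of vertices by at most two, so
$|E(H')|-|V(H')|\geq2^{-124}n$. Hence at least $2^{-124}n$ edges of $H'$ lie outside a spanning forest of $H'$. Take all of them
and, proceeding from the leaves to the roots, add the forest edges needed to make all degrees even. Since $H'$ is subcubic and
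bipartite, the result is a family of vertex-disjoint even cycles. It covers at least $2^{-124}n\geq\gamma n$ vertices, and it is
safe by Lemma~\ref{lem:safe}.
\end{proof}

\subsection{Complexity analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider Algorithm~\ref{alg}. The set $B$ is found greedily in linear time, and by maximality $G-B$ has no short even cycle. So one
of Lemmas~\ref{lem:many} and~\ref{lem:few} applies. By Lemmas~\ref{lem:cancel} and~\ref{lem:local}, Invariant~\ref{inv} is
maintained, and an iteration that starts with $n'$ vertices can be performed and reverted in $\Oh(n')$ time. Every iteration except
possibly the last ends with at most $(1-\gamma)n'$ vertices. The final graph has constant size, and has a perfect matching by
Petersen's theorem. The total time and space are $\Oh\big(\sum_{i\geq0}(1-\gamma)^in\big)=\Oh(n)$.
\end{proof}

We have given no explicit bound on $f$, but the algorithm does not need one. Apart from $f\geq2$, the only property of $f$ that we
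used is that a set violating (I2) has a smaller equivalent gadget, and the algorithm looks for this gadget by exhaustive search. So
we can start with $f=2$, and double $f$ and restart whenever the search fails. The number of restarts is bounded by an absolute
constant.

\subsection{Well-spread perfect matchings}

\begin{proof}[Proof of Corollary~\ref{cor:spread}]
Ghanbari and \v{S}\'amal~\cite[Algorithm~1]{GS26} reduce the problem in $\Oh(n)$ time to 3-edge-connected cubic graphs with $n$
vertices in total, in each of which one given edge has to be matched or has to be unmatched. To make an edge unmatched, it suffices
to match another edge with a common end. So let $G$ be 3-edge-connected with $n>2$, and let $e$ be the edge to be matched. We
decompose $G$ along its 3-edge-cuts, as in~\cite{GS25}.

Nadara, Radecki, Smulewicz, and Soko{\l}owski~\cite{NRSS} (see also~\cite{GIK}) compute in deterministic linear time all
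3-edge-cuts of $G$ together with their tree representation $T$. The vertices of $G$ are mapped to nodes of $T$, the edges of $T$
correspond bijectively to the 3-edge-cuts, and each edge of $T$ splits the vertices of $G$ in the same way as its cut. Since $G$ is
cubic, its vertices correspond to the leaves of $T$. For an inner node $x$, contract the vertices in each component of $T-x$ to
obtain a 3-edge-connected cubic graph $G_x$. Its vertices are the cuts incident to $x$, and each edge of $G$ that occurs in one of
these cuts occurs in exactly two and joins them. Thus all graphs $G_x$ can be built in $\Oh(n)$ total time.

Root $T$ at an end of $e$, and select $e$ in the cut at the root. Going down the tree, use Theorem~\ref{thm:main} and
Lemma~\ref{lem:edge} to find a perfect matching of each $G_x$ that contains the edge selected in the cut above $x$. This selects one
edge in each cut directly below $x$. The matchings at adjacent nodes agree on their common cut, so an edge of $G$ is selected either
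in all cuts containing it or in none. Hence the selected edges meet every 3-edge-cut exactly once. This includes the cuts around
single vertices, so they form a perfect matching.
\end{proof}

\section{Conclusions}

A perfect matching in a bridgeless cubic multigraph can be found in deterministic linear time, which matches the size of the output.
The algorithm of~\cite{GW} is far simpler and is the one to use in practice. It would be interesting to obtain linear time with a
moderate constant.

We leave open two extensions. The first is to $r$-regular $(r-1)$-edge-connected graphs of even order, for fixed $r>3$. The second is
to find, in an edge-weighted bridgeless cubic graph, a perfect matching with at most a third of the total weight. In the weighted
setting, the obstacle to our approach is that gadgets no longer fall into finitely many classes.

\end{document}
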